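# Nilpotent singularities unfold every diffeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every diffeomorphism of a closed manifold is approximated, in any $C^r$ topology, by the first return map on an attracting invariant manifold of a scalar equation $P(d/dt)y=y^2$, where $P$ is a real polynomial. The same holds for finite-parameter families of diffeomorphisms. Consequently, each robust phenomenon of smooth discrete dynamics occurs in *every* generic unfolding of the nilpotent singularity of codimension $n$ in $\mathbb R^n$, once $n$ is large. In particular, these singularities unfold uniformly hyperbolic strange attractors with any prescribed number of positive Lyapunov exponents. They also unfold attracting sets on which the number of positive exponents grows linearly in $n$.

## 1. Introduction

By [BIR, Lemma 3.1], a generic unfolding of the nilpotent singularity of codimension $n$ in $\mathbb R^n$ can be written as
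$$\dot x_k=x_{k+1}\ \ (k<n),\qquad \dot x_n=\mu_1+\sum_{k=2}^n\mu_kx_k+x_1^2+h(x,\mu),\tag{1}$$
where $h$ is smooth and $h$, $D_xh$, $\partial^2h/\partial x_1^2$ vanish at $x=0$. Here *generic unfolding* means any family of this form.

Put $x_k=\varepsilon^{n+k-1}y_k$ and $\mu=\mathcal D_\varepsilon\nu=(\varepsilon^{2n}\nu_1,\varepsilon^{n-1}\nu_2,\dots,\varepsilon\nu_n)$, and rescale time by $\varepsilon$. As $\varepsilon\to0$, the family converges with all derivatives on compact sets to
$$y^{(n)}=\nu_1+\nu_2y'+\dots+\nu_ny^{(n-1)}+y^2.\tag{2}$$

Barrientos, Ibáñez and Rodríguez [BIR] study (1) in arbitrary dimension because they expect dynamical complexity to increase with dimension. They suggest that strange attractors with more than one positive Lyapunov exponent could appear.

### Previous results

- For $n=3$, Ibáñez and Rodríguez [IR] found Shil'nikov orbits, and hence Hénon-like attractors, which have one positive exponent. Baldomá, Ibáñez and Seara [BIS] obtained Shil'nikov orbits from analytic Hopf-zero singularities.
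- For $n=4$, [BIR] found bifocal homoclinic orbits. Robust cycles [BIR2] and strange attractors [R] were later obtained for suitable perturbations of vector fields with a bifocus. Those perturbations are not confined to (1).
- Hyperbolic attractors [NRT] and universal dynamics [T, BGH] can be created near degenerate systems if arbitrary small perturbations are allowed. Realization theorems for PDEs [P, TdL] also use the freedom to choose arbitrary functions. In (2) the nonlinearity is fixed and there are only $n$ constants.

To my knowledge, neither an attractor with two positive exponents nor a nontrivial hyperbolic attractor had been proved to occur in (2), or in every generic unfolding, for any $n$. References other than [BIR] are cited from memory.

### Results

An invariant submanifold has *normal rate* $\beta$ if the linearized flow on its quotient normal bundle has norm at most $Ce^{-\beta t}$ for $t\ge0$. A closed invariant $C^r$ submanifold is *$r$-attracting* if its tangential linearized flow has norm at most $Ce^{\gamma|t|}$ for all $t$, with $\gamma\ge0$, and it has a normal rate $\beta>r\gamma$. Such a manifold attracts a neighbourhood of itself.

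Let $(F_\alpha)_{\alpha\in\mathbb B}$ be a smooth family of diffeomorphisms of a closed manifold $M$, where $\mathbb B$ is the closed unit ball of $\mathbb R^p$, $p\ge0$. A family of vector fields *$(r,\delta)$-realizes* $(F_\alpha)$ if it has a $C^r$ family of $r$-attracting manifolds, with global cross-sections identified with $M$, whose first return maps are $\delta$-close to $F_\alpha$ in $C^r(M\times\mathbb B,M)$.

**Theorem A (universality).** *Fix $(F_\alpha)$, $r\geq1$ and $\delta>0$. For every sufficiently large $n$ there are a polynomial map $\nu:\mathbb B\to\mathbb R^n$ and $\eta>0$ such that:*

1. *For $|\nu'|<\eta$, equation (2) with parameters $\nu(\alpha)+\nu'$ $(r,\delta)$-realizes $(F_\alpha)$.*
2. *For every generic unfolding there is $\varepsilon_0>0$ such that (1), with $\mu=\mathcal D_\varepsilon(\nu(\alpha)+\nu')$, does the same for $|\nu'|<\eta$ and $0<\varepsilon<\varepsilon_0$. The invariant manifolds shrink to the singularity as $\varepsilon\to0$.*

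A *horn* is a set $\{\mathcal D_\varepsilon\nu:\nu\in O,\ 0<\varepsilon<\varepsilon_0\}$ with $O$ open and nonempty. It is open and accumulates at $\mu=0$.

**Corollary.** *Fix one of the phenomena below. For all large $n$, every generic unfolding exhibits it at all parameters in a horn.*

1. *A transitive, uniformly hyperbolic strange attractor with exactly $k$ positive Lyapunov exponents, for any given $k\ge1$.*
2. *An attracting manifold whose return map is conjugate to a given structurally stable diffeomorphism, for example any Anosov diffeomorphism.*
3. *A robustly transitive nonhyperbolic attractor.*

*Proof.* By Theorem A, the return map can be placed in any nonempty $C^r$-open set of diffeomorphisms. For item 1, use a product of $k$ diffeomorphisms with solenoid attractors; the normal directions only enlarge the stable bundle. Item 2 is immediate. For item 3, use the examples of [BD]. ∎

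**Theorem B (linear growth).** *There is $c>0$ such that, for all large $n$, every generic unfolding has, at all parameters in a horn, a compact attracting set with a uniformly expanded invariant bundle of dimension at least $cn$. Every invariant measure on this set has at least $cn$ positive Lyapunov exponents.*

Linear order is optimal. Transitivity is not asserted in Theorem B. The dimension thresholds are large, and I do not decide whether attractors with two positive exponents occur for $n=4$.

### Method

We make the scalar equation simulate a network of phase oscillators. This uses averaging, which ordinarily leaves a free fast phase. That phase is an extra neutral direction and obstructs hyperbolicity. To remove it, the fast frequencies must be locked to the slow dynamics, so the network must grow as the frequencies grow. The argument closes because all analytic losses are polynomial in the size of the network (§§2–4), whereas $O(m)$ oscillators can lock frequencies separated by gaps of order $2^m$ (§5).

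The Lyapunov–Perron method, averaging and phase reduction are classical. The passage from trigonometric vector fields on tori to arbitrary manifolds follows an idea used in [TdL].

## 2. Invariant manifolds

We use the persistence theorem of Fenichel [F] and Hirsch–Pugh–Shub [HPS]: an $r$-attracting closed manifold of a flow or diffeomorphism persists under $C^r$-small perturbations as a $C^r$-close $r$-attracting manifold, with $C^r$ dependence on parameters. Thus $(r,\delta)$-realization is an open property.

If invariant manifolds are nested, with successive normal rates $\beta_1,\beta_2$, the smaller one has every normal rate below $\min(\beta_1,\beta_2)$. This is because its normal cocycle is block triangular.

We also need a dimension-free centre manifold lemma. The norm $\|\cdot\|_r$ is the $C^r$ norm, with derivatives measured as multilinear maps of Euclidean spaces. Consider
$$\dot x=\mathcal J(x)+f(x,v),\qquad \dot\xi=B\xi+Jg(x,v),\qquad v=\Pi\xi .\tag{3}$$
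Here $x$ lies in the product of a Euclidean space and a flat torus, and $\mathcal J$ generates a flow $\mathcal R_t$ of affine isometries. The maps $B,J,\Pi$ are linear, and $f,g$ are defined for $|v|\le1$. Put $K(t)=\Pi e^{tB}J$.

**Lemma 1.** *There are $\epsilon_r,C_r>0$, depending only on $r\geq 1$, with the following property. Suppose that the spectrum of $B$ lies in $\operatorname{Re}s<-\beta$, and that*
$$\int_0^\infty\|K(t)\|e^{\beta t}dt\le\kappa,\qquad \|f\|_{r+1}\le\epsilon\beta,\qquad \kappa\|g\|_{r+1}\le\epsilon\le\epsilon_r .$$
*Then (3) has an invariant $C^r$ graph $\xi=\Xi(x)$, with normal rate $\beta/2$ and $\|\Pi\Xi\|_r\le C_r\epsilon$.*

*Proof.* Rescale time so that $\beta=1$ and pass to the universal cover. Multiply $f,g$ by a radial cut-off in $v$ equal to $1$ for $|v|\le1/2$. Below, $C$ depends only on $r$.

Write $x(t)=\mathcal R_t(x_0+p(t))$. Backward orbits with $x(0)=x_0$ and bounded $\xi$ correspond to solutions, for $t\le0$, of
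$$p(t)=\int_0^t(D\mathcal R_s)^{-1}f(x(s),v(s))\,ds,\qquad v(t)=\int_0^\infty K(s)\,g(x(t-s),v(t-s))\,ds .$$
Let $\eta=1/(r+1)$. In the norms $\sup_{t\le0}e^{j\eta t}|\cdot|$, $1\le j\le r+1$, the two linear integral operators have norms at most $1/\eta$ and $\kappa$. So the right-hand side is a contraction.

Start Picard iteration at zero. Suppose the $j$-th $x_0$-derivatives of an iterate are bounded by $e^{j\eta|t|}$ for $1\le j\le r+1$. By the chain rule, those of the next iterate are bounded by $C\epsilon e^{j\eta|t|}$. By induction and Arzelà–Ascoli, the fixed point is $C^r$ in $x_0$ and satisfies these bounds. Also $|v|\le C\epsilon$. Therefore
$$\Xi(x_0)=\int_0^\infty e^{sB}Jg(x(-s),v(-s))\,ds$$
is $C^r$, with $\|\Pi\Xi\|_r\le C\epsilon$. Its graph is the set of points whose backward orbit has bounded $\xi$, so it is invariant.

The normal variational equation is $\dot\zeta=B\zeta+(Jg_v-D\Xi\,f_v)\Pi\zeta$. The formula for $\Xi$ gives $\|\Pi e^{tB}D\Xi\|\le C\epsilon e^{-t}$. Hence $w=|\Pi\zeta|$ satisfies
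$$w(t)\le C'e^{-t}|\zeta(0)|+\int_0^t\big(\|g\|_1\|K(t-s)\|+C\epsilon^2e^{-(t-s)}\big)w(s)\,ds,$$
where $C'$ may depend on the system. With weight $e^{t/2}$, the kernel has mass less than $1/2$. Thus $w$, and then $\zeta$, decay at rate $1/2$. ∎

Parameters are included among the coordinates of $x$, with zero velocity. If some coordinates are confined to a ball of radius at least $1$, a radial cut-off gives a locally invariant graph over the ball of half that radius.

## 3. Prescribing the linear response

The next lemma shows that $1/P$, although it has no zeros, can imitate a bank of independent resonators.

Let $\mathcal A$ be a finite set with a fixed-point-free involution $a\mapsto-a$. Let $\Omega_a\in\mathbb R$ and $c_a\in\mathbb C$ satisfy $\Omega_{-a}=-\Omega_a$ and $c_{-a}=\bar c_a$.

**Lemma 2.** *There is an absolute constant $C$ with the following property. Suppose $|\mathcal A|\le S$, $S^{-1}\le|c_a|\le S$ and $\beta\ge\max(S,C)$, and suppose the $\Omega_a$ are pairwise at distance at least $\beta^{10}$. Then there is a real polynomial $P$ with*
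$$\frac1{P(s)}=\sum_a\frac{c_a'}{s-i\Omega_a}+\int_0^\infty K(t)e^{-st}dt,$$
$$|c_a'-c_a|\le\beta^{-2},\qquad\int_0^\infty|K(t)|e^{\beta t}dt\le \frac{CS^2}{\beta}.$$
*In particular, the $i\Omega_a$ are simple roots of $P$, and all other roots lie in $\operatorname{Re}s<-\beta$.*

*Proof.* Put $L=\beta^4$ and $\tau=1/(3|\mathcal A|\beta)$. Choose $b_a$ with
$$b_a^3=2c_ae^{i\Omega_a/\beta},\qquad|\arg b_a|\le\pi/3,\qquad b_{-a}=\bar b_a .$$
Then $\operatorname{Re}b_a\ge1/(2S)$. Set $\zeta_a=i\Omega_a-Lb_a$ and $Q(s)=(1+\tau s/l)^l$, where the large integer $l$ is chosen last. Define
$$G(s)=\frac1L\prod_a\frac{(s-\zeta_a)^3}{\prod_{j=0}^2(s-i\Omega_a+jL)},\qquad E(s)=\prod_a\big(Q(s)-Q(\zeta_a)\big)^{-3}.$$
Since $s-\zeta_a$ divides $Q(s)-Q(\zeta_a)$, the function $P=1/(GE)$ is a real polynomial.

In the variable $u=(s-i\Omega_a)/L$, the $a$-th factor of $G$ is $(u+b_a)^3/(u(u+1)(u+2))$. Its residues are $O(S)$, its residue at $0$ is $b_a^3/2$, and it equals $1+O(S/|u|)$ for $|u|\ge4$. Hence
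$$G=\frac1L+\sum_a\sum_{j=0}^2\frac{g_{aj}}{s-i\Omega_a+jL},\qquad g_{aj}=O(S),\quad g_{a0}=c_ae^{i\Omega_a/\beta}\big(1+O(S^2\beta^{-6})\big).$$

Give the Laplace transform of a function $k$ the norm $\int_0^\infty|k|e^{\beta t}dt$. This norm is submultiplicative. The function $1/Q$ is the transform of a Gamma density, so its norm is $1/Q(-\beta)$.

As $l\to\infty$ we have $Q(s)\to e^{\tau s}$. Moreover $|e^{\tau\zeta_a}|\le e^{-\beta/6}$. Expanding each factor of $E$ in a geometric series gives, for large $l$,
$$\|E\|\le3,\qquad E(i\Omega_a)=e^{-i\Omega_a/\beta}\big(1+O(Se^{-\beta/6})\big).$$
Thus $c_a'=g_{a0}E(i\Omega_a)$ satisfies the required estimate. The remainder is
$$\frac EL+\sum_a\sum_{j=1}^2\frac{g_{aj}E}{s-i\Omega_a+jL}+\sum_ag_{a0}\frac{E(s)-E(i\Omega_a)}{s-i\Omega_a}.$$
The first two terms have norm $O(S^2/L)$. If $E$ is the transform of $k$, the last quotient is the transform of $-\int_t^\infty k(u)e^{i\Omega_a(t-u)}du$. By Fubini's theorem its norm is at most $3/\beta$. ∎

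## 4. Realizing networks of phase oscillators

Call the basis vectors $e_1,\dots,e_N$ of $\mathbb Z^N$ *oscillators*, and the elements of $\mathcal M=\{\pm e_j,\pm2e_j\}$ *modes*. Given $\omega\in\mathbb R^N$, the *frequency* of a vector $a$ is $\omega(a)=\omega\cdot a$.

A *link* $q$ is a pair $(A_q,B_q)$ of vectors, each a sum of two modes and neither in $\mathcal M\cup\{0\}$. Put $D_q=A_q-B_q$ and call $|\omega(D_q)|$ the *detuning*. A *network with gap* $\Delta$ consists of $\omega$ and a set of links, with all vectors $\pm A_q,\pm B_q$ distinct, such that for all modes $a,b,c$ and all links $q$:

- **(G1)** $|\omega(a+b+c)|\ge\Delta$ unless $a+b+c=0$.
- **(G2)** $|\omega(a+b-B_q)|\ge\Delta$ unless $a+b\in\{A_q,B_q\}$.

Given *gains* $g_q\in\mathbb C$, define a vector field on $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$ by
$$U(\phi)=\sum_q\Big[-(\operatorname{Re}g_q)\,D_q\sin(D_q\cdot\phi)+(\operatorname{Im}g_q)(A_q+B_q)\cos(D_q\cdot\phi)\Big].\tag{4}$$

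**Proposition 3.** *For each $r$ there is $C_r$ with the following property. Let $R\ge2$ bound the number of oscillators, the number of links and the detunings. Suppose $R^{-1}\le|g_q|\le R$ and $\Delta\ge R^{C_r}$.*

*Then there are real polynomials $P_\sigma$, affine in $\sigma\in\mathbb R^N$ and with fixed leading term, such that for $|\sigma|\le R$ the equation $P_\sigma(d/dt)y=y^2$ has an invariant $N$-torus with normal rate $R$. These tori form a $C^r$ family, and the flow on them is*
$$\dot\phi=\omega+\sigma+U(\phi)+\mathcal E(\phi,\sigma),\qquad\|\mathcal E\|_r\le1/R .\tag{5}$$

No upper bound on the frequencies is required.

*Proof.* Constants $C$ depend only on $r$. We take $\Gamma$ to be a large power of $R$, then $\beta$ a large power of $\Gamma$, and require $\Delta\ge\beta^{10}$. The exponents depend only on $r$.

Let $\mathcal A$ consist of the modes and the signed links $\pm q$, with $A_{-q}=-A_q$ and $B_{-q}=-B_q$. Put $\Omega_a=\omega(a)$ for modes and $\Omega_q=\omega(B_q)$ for links. Every mode is a sum of two modes, so (G1) and (G2) imply that these frequencies are pairwise $\Delta$-separated.

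For $X=A_q$ or $B_q$, let $m_X\in\{1,2\}$ be the number of ordered pairs of modes with sum $X$. Define the following constants, and extend them to $-a$ by conjugation.

| $a$ | $c_a$ | $\lambda_a$ |
|---|---|---|
| $e_j$ | $-\Gamma/2$ | $\Gamma+i\sigma_j'$ |
| $2e_j$ | $3\Gamma$ | $-3\Gamma+2i\sigma'_j$ |
| $q$ | $-2g_q/(3m_{A_q}m_{B_q})$ | $-\Gamma$ |

Here
$$\sigma'=\sigma+\tfrac32\sum_q(\operatorname{Im}c_q)(m_{A_q}^2A_q+m_{B_q}^2B_q),$$
with the sum over unsigned links.

**Step 1: reduction to resonators.** Apply Lemma 2 with $S=3\Gamma$. Spectral decomposition of the companion matrix puts $P(d/dt)y=u$ in the form
$$\dot Z_a=i\Omega_aZ_a+c_a'u,\qquad\dot\xi=B\xi+Ju,\qquad y=\sum_aZ_a+\Pi\xi,$$
where $Z_{-a}=\bar Z_a$ and $\Pi e^{tB}J=K(t)$. Set
$$u=y^2+\sum_a(\lambda_a/c_a)Z_a .$$
The sum is a real linear form in $y,\dots,y^{(\deg P-1)}$. So the resulting equation is exactly $P_\sigma(d/dt)y=y^2$, with $P_\sigma$ as in the statement.

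Apply Lemma 1 with $x=(Z,\sigma)$, on $|Z|,|\sigma|\le\Gamma$, with $\epsilon=\Gamma^C/\beta$. We obtain a locally invariant graph of normal rate $\beta/2$ on which, up to an error of $C^{r+1}$ norm at most $\Gamma^C/\beta$,
$$\dot Z_a=i\Omega_aZ_a+c_a\Big(\sum_bZ_b\Big)^2+c_a\sum_b(\lambda_b/c_b)Z_b .$$

**Step 2: averaging.** In the $a$-th equation, the monomials $Z_b$ and $Z_bZ_{b'}$ have divisors $\Omega_b-\Omega_a$ and $\Omega_b+\Omega_{b'}-\Omega_a$. Let $f_0$ be the sum of the terms whose divisor has modulus at least $\Delta$. Divide each such term by $i$ times its divisor, obtaining a polynomial map $\chi$. With $\mathcal J=\operatorname{diag}(i\Omega_a)$ we have the exact identity
$$D\chi\cdot\mathcal JZ-\mathcal J\chi=f_0 .$$
Also $\|\chi\|_{r+2}\le\Gamma^C/\Delta$ on our ball. In the coordinate $Z-\chi(Z)$, again called $Z$, the system becomes
$$\dot Z_a=(i\Omega_a+\lambda_a)Z_a+c_a\sum_{|\Omega_b+\Omega_{b'}-\Omega_a|<\Delta}Z_bZ_{b'}+\text{error}.\tag{6}$$
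The error has $C^{r+1}$ norm at most $\Gamma^C/\beta$, which is at most $\Gamma^{-2}$ by the choice of $\beta$.

**Step 3: reduction to phases.** Put
$$w_q(\phi)=c_q\big(m_{A_q}e^{iA_q\cdot\phi}+m_{B_q}e^{iB_q\cdot\phi}\big),$$
and introduce coordinates by
$$Z_{e_j}=e^{\varrho_j+i(\phi_j+\psi_j)},\qquad Z_{2e_j}=e^{\varrho_j'+i(2\phi_j+3\psi_j)},\qquad Z_q=\Gamma^{-1}(w_q(\phi)+\zeta_q).$$
Write $(\varrho,\varrho',\psi)=\Gamma^{-3/4}v_1$ and $\zeta=\Gamma^{-1/2}v_2$, and restrict to $|v|\le1$.

In this step, $O(X)$ denotes a function whose $C^{r+1}$ norm in $(\phi,\sigma,v)$, for $|\sigma|\le2R$, is at most $R^CX$. Apart from the error in (6), every expression below is a sum of polynomially many terms, each involving boundedly many variables. This is why the dimension costs only a factor $R^C$.

For a mode $a$, let $\Phi_a=\sum w_q(\phi)e^{-i(a+b)\cdot\phi}$, summed over signed links $q$ and modes $b$ with $a+b\in\{A_q,B_q\}$. In the equations for the modes, monomials containing two link variables contribute $O(\Gamma^{-1})$. Conditions (G1) and (G2) identify all the other monomials. Dividing by $Z_a$ gives
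$$\dot\varrho_j+i(\dot\phi_j+\dot\psi_j)=i(\omega_j+\sigma_j')+\Gamma(1-e^{\varrho_j'+i\psi_j})-\Phi_{e_j}+O(\Gamma^{-1/2}),$$
$$\dot\varrho_j'+i(2\dot\phi_j+3\dot\psi_j)=2i(\omega_j+\sigma_j')+3\Gamma(e^{2\varrho_j-\varrho_j'-i\psi_j}-1)+6\Phi_{2e_j}+O(\Gamma^{-1/2}).$$
Take three times the first imaginary part minus the second. The terms $\Gamma\psi_j$ cancel, leaving
$$\dot\phi_j=\omega_j+\sigma_j'-3\operatorname{Im}\Phi_{e_j}-6\operatorname{Im}\Phi_{2e_j}+O(\Gamma^{-1/2}).$$
In vector form the coupling term is $-\frac32\sum_{a\in\mathcal M}a\operatorname{Im}\Phi_a$. Since $\sum_{a+b=X}a=m_XX/2$, and $q$ and $-q$ contribute equally, it equals
$$-\frac32\sum_{q}\ \sum_{X\in\{A_q,B_q\}}m_X\,X\operatorname{Im}\big(w_qe^{-iX\cdot\phi}\big)=U(\phi)+\sigma-\sigma',$$
where $q$ runs over unsigned links. Thus
$$\dot\phi=\omega+\sigma+U(\phi)+O(\Gamma^{-1/2}).$$

The remaining equations are
$$\dot\varrho_j=-\Gamma\varrho_j'+O(1),\qquad\dot\varrho_j'=\Gamma(6\varrho_j-3\varrho_j')+O(1),\qquad\dot\psi_j=-\Gamma\psi_j+O(1),$$
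$$\dot\zeta_q=(i\Omega_q-\Gamma)\zeta_q+O(\Gamma^{1/4}).$$
For the last one, (G2) shows that the quadratic part of the $q$-th equation in (6) is $w_q+O(\Gamma^{-3/4})$. The bound on the detuning gives $\dot w_q=i\Omega_qw_q+O(1)$.

Consequently $\dot v=B'v+O(\Gamma^{3/4})$, where $B'$ is block diagonal and $\|e^{tB'}\|\le Ce^{-\Gamma t}$. Apply Lemma 1 with $\Pi=J=I$, rate $\Gamma/2$ and $\epsilon=R^C\Gamma^{-1/4}$. It gives an invariant torus carrying (5), with $\|\mathcal E\|_r\le R^C\Gamma^{-1/2}$. In the full phase space this torus has every normal rate below $\Gamma/4$. Taking $\Gamma$ to be a sufficiently large power of $R$ finishes the proof. ∎

## 5. A rigid network with an exponentially large gap

Fix $d\ge1$ and a finite set $\mathcal K\subset\mathbb Z^{1+d}$. Let $f_1,\dots,f_d$ be the standard basis of $\mathbb Z^d$. Constants in this section depend only on $d$ and $\mathcal K$.

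**Proposition 4.** *For all large $m$ there is a network with $O(m)$ oscillators and links and with gap $2^m/5$, together with a surjective homomorphism*
$$\ell=(\omega,\varkappa):\mathbb Z^N\to\mathbb Z\times\mathbb Z^d$$
*whose first component is the frequency. Its links are of two kinds, locking and driving, and the following hold.*

**(a)** *Locking links satisfy $\ell(D_q)=0$. If $E=\ell^T(\mathbb R^{1+d})$, then*
$$\sum_{q\text{ locking}}(D_q\cdot\xi)^2\ge\frac cm|\xi|^2\qquad(\xi\perp E).$$

**(b)** *Driving links are indexed by $(k,j,\pm)$, with $k\in\mathcal K$ and $1\le j\le d$. They satisfy $\ell(D_q)=k$ and $\varkappa(B_q)=\pm f_j$.*

**(c)** *The list of nonzero columns of $\varkappa$ is independent of $m$, and $\max_j|\omega_j|\le Cm^{-1/2}|\omega|$.*

### Construction

**Registers.** Take oscillators $\rho_0,\dots,\rho_d,z_0,\dots,z_m$. For $1\le j\le d$ and $1\le i\le m$ put
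$$\vartheta_j=\rho_j-20^j\rho_0,\qquad\tau_0=z_0-20^{d+1}\rho_0,\qquad\tau_i=z_i-20z_{i-1}.$$
Define $\ell$ on the registers by
$$\ell(\rho_0)=(2^m,0),\qquad\ell(\vartheta_j)=(0,f_j),\qquad\ell(\tau_i)=(2^i,0)\quad(0\le i\le m).$$
Already $\ell$ is surjective.

**Words.** A *word* is a finite sequence of signed registers. Choose $m+1$ *locking words*, not involving $\rho_1,\dots,\rho_d$, with sums
$$\tau_i-2\tau_{i-1}\quad(1\le i\le m),\qquad\tau_m-\rho_0 .$$
For each $(k,j,\pm)$ choose a *driving word*, independent of $m$, with sum $k_0\tau_0+\sum_ik_i\vartheta_i$ and last term $\pm\rho_j$. The last condition is arranged by appending $\mp\rho_j,\pm\rho_j$. All word lengths can be taken between $2$ and a constant $\bar l$.

**Ladder.** Put $p_0=z_m$. Add oscillators $p_1,\dots,p_J$ with $\ell(p_j)=5^j\ell(p_0)$, and locking links
$$(A,B)=(p_{j+1}-p_j,\ 4p_j)\qquad(0\le j<J).$$
Let $K=2\bar l\,\omega(p_0)$. Assign to each position in each word its own ladder element, called its *tag*. The smallest tag is the first ladder element of frequency at least $10^4K$. Each subsequent tag, and finally the top $H=p_J$, lies six steps above the preceding one. Then $J=O(m)$.

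**Polygons.** For a word $(v_1,\dots,v_l)$ with tags $h_1,\dots,h_l$, add oscillators $s_1,\dots,s_{2l-1}$ and put $s_0=s_{2l}=H$. For $1\le i\le l$ add the links
$$(s_i-s_{i-1},\ h_i+2v_i),\qquad(s_{l+i-1}-s_{l+i},\ h_i+v_i).$$
Define $\ell(s_i)$ successively by requiring $\ell(D_q)=0$ for all these links except the last one, which joins $s_{2l-1}$ to $H$. Telescoping gives
$$\sum_{\text{second group}}D_q-\sum_{\text{first group}}D_q=v_1+\dots+v_l.\tag{7}$$
Hence the last link has $\ell(D_q)=0$ for a locking word and $\ell(D_q)=k$ for a driving word. The last links of the driving words are the driving links, and all other links are locking. This proves (b). The vectors $\pm A_q,\pm B_q$ are distinct, and none is zero or a mode.

Call $H$ and all the $s_i$ *vertices*. Each vertex satisfies
$$\Big|\omega(s)-\omega(H)-\sum_{h\in I(s)}\omega(h)\Big|\le K,\tag{8}$$
where $I(s_i)=\{h_1,\dots,h_i\}$ and $I(s_{l+i})=\{h_{i+1},\dots,h_l\}$ for $0\le i\le l$. Distinct vertices have distinct sets $I(s)$. Two of these sets differ in exactly one tag only if the vertices are adjacent in a polygon.

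The map $\varkappa$ can be nonzero only on $\rho_1,\dots,\rho_d$ and on vertices of driving polygons, where its values do not depend on $m$. There are more than $m$ vertices, all with frequency within $0.1\%$ of $\omega(H)$, and all other oscillators have smaller frequency. This proves (c).

### The gap

Let $\Delta=2^m/5$. In estimates we write vectors for their frequencies, and $a\approx b$ means $|\omega(a-b)|<\Delta$. Call registers and ladder elements *basic*. Their frequencies start at $5\Delta$. They increase with ratios at least $20$ up to $p_0$, and exactly $5$ afterwards.

*(i) Three basic modes.* Suppose their vector sum is nonzero, and let $o$ be the largest oscillator with nonzero coefficient in it. At most two of the modes belong to smaller oscillators, and these contribute at most $4o/5$. So the frequency has modulus at least $o/5\ge\Delta$. The same argument applies to two basic modes.

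*(ii) Basic modes with $a+b\approx4p_j$.* Basic modes off the ladder have modulus in $[5\Delta,p_0/10]$. If both modes are off the ladder, their sum is too small. If exactly one is, the sum is not near a multiple of $p_0$. So both are on the ladder, and the frequencies agree exactly. Comparing powers of $5$ leaves only $2p_j+2p_j$ and $p_{j+1}-p_j$.

*(iii) Basic modes with $a+b\approx h+u$, where $h+u=B_q$ belongs to a polygon.* Here $|a+b-h|\le2K$. Let $o$ be the larger of the oscillators carrying $a$ and $b$. Since $|a+b|\le4o$, we have $o\ge h$. If both modes belong to $o$, their sum is a multiple of $h$. It then equals $h$, and $u\approx0$, which is false. Otherwise $|a+b|\ge0.6\,o$. So $o=h$, and its coefficient is $+1$. By (i), the other mode is $u$.

*(iv) Differences $j(s-s')$ of distinct vertices, $j\in\{1,2\}$.* Let $h$ be the largest tag in the symmetric difference of $I(s)$ and $I(s')$. Changing sign if necessary, assume $h\in I(s)$. By (8),
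$$j(s-s')=jh+e,\qquad|e|\le10^{-3}h .$$
Among basic modes and vectors $\pm B_q$, the only ones within $h/10$ of $jh$ are $jh$ itself and, when $j=1$, the two vectors $h+v$ and $h+2v$ carrying the tag $h$.

If the symmetric difference contains another tag, then $|e|>3K$ and no coincidence occurs. Otherwise $s-s'=A_q$, where $B_q=h+u$ and $u\in\{v,2v\}$. Then $e=ju+O(1)$, with $|v|\ge5\Delta$. Thus $j(s-s')$ is never $\approx$ a basic mode, and it is $\approx\pm B_{q'}$ only when it equals $\pm A_{q'}$.

*(v) The remaining sums.* These contain a vertex mode. Modes of oscillators that are not vertices have modulus at most $0.4H$. Let $n_*$ be the sum of the coefficients of the vertex modes present.

Consider (G1). If $n_*\ne0$, the sum has modulus at least $0.19H$. If $n_*=0$, there are two possibilities. The sum may be $j(s-s')$ plus a basic mode, which is covered by (iv), or is trivial if $s=s'$. Or it may be $\pm(s+s'-2s'')$. Unless $s=s'=s''$, some tag then has nonzero coefficient in (8), and the largest such tag dominates.

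Consider (G2). The case $n_*=0$ is covered by (iv), or has $a+b=0$. If $n_*\ne0$, then $|a+b|\ge0.59H$, so the only candidate is $B_q=4p_{J-1}$, of frequency $0.8H$. This forces $a+b=s-p_{J-1}$ with $s\approx H$. Hence $s=H$ and $a+b=A_q$.

This proves (G1) and (G2).

### Rigidity

Let $\xi\in\mathbb R^N$ satisfy $|D_q\cdot\xi|\le1$ for all locking links. The vectors $\ell(H),\ell(\rho_1),\dots,\ell(\rho_d)$ form a basis of $\mathbb R^{1+d}$. After subtracting an element of $E$, we may therefore assume that $\xi$ vanishes on $H,\rho_1,\dots,\rho_d$.

Descending the ladder gives $|\xi\cdot p_j|\le1$ for all $j$. By (7), the pairing of $\xi$ with the sum of any locking word is at most $2\bar l$ in modulus.

Put $T=|\xi\cdot\rho_0|+2\bar l$. Then $|\xi\cdot\tau_m|\le T$, and downward induction gives $|\xi\cdot\tau_i|\le T$ for all $i$. Since $z_{i-1}=(z_i-\tau_i)/20$, a second downward induction gives $|\xi\cdot z_i|\le T$. Finally,
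$$|\xi\cdot\rho_0|=20^{-d-1}|\xi\cdot(z_0-\tau_0)|\le T/10 .$$
So $T\le3\bar l$. Walking along each polygon from $H$ now bounds all remaining coordinates by a constant.

By homogeneity,
$$\operatorname{dist}(\xi,E)\le C\sqrt m\,\max_{q\text{ locking}}|D_q\cdot\xi|$$
for every $\xi$. This proves (a) and completes the proof of Proposition 4. ∎

## 6. Proof of Theorem A

**Proposition 5.** *Let $V(\theta_0,\theta)=\sum_{k\in\mathcal K}V_k\cos(k\cdot(\theta_0,\theta))$ with $V_k\in\mathbb R^d$, let $\lambda$ range over a ball in $\mathbb R^d$, and fix $r$. There is a sequence of families of equations $P_\lambda(d/dt)y=y^2$, affine in $\lambda$ and with leading term independent of $\lambda$, having $C^r$ families of invariant tori $\mathbb T^{1+d}$ such that:*

- *the normal rates tend to infinity;*
- *$\{\theta_0=0\}$ is a global cross-section, with return time tending uniformly to $2\pi$;*
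- *the return maps converge, in $C^r$ with respect to $(\theta,\lambda)$, to the period map of $d\theta/d\theta_0=V(\theta_0,\theta)+\lambda$.*

*Proof.* Use the network of Proposition 4. The matrix $G=\varkappa\varkappa^T$ is positive definite and independent of $m$. Give the locking links gain $m^4$. Give the driving link $(k,j,\pm)$ gain $\pm\frac i4(GV_k)_j$, deleting it if this is zero. By (4),
$$U(\phi)=-m^4\sum_{q\text{ locking}}D_q\sin(D_q\cdot\phi)+W(\phi),$$
where $W$ has boundedly many terms, with bounded coefficients. For a driving link, $\varkappa(A_q+B_q)=(k_1,\dots,k_d)\pm2f_j$. Therefore
$$\varkappa\,W\big(\ell^T(\theta_0,\theta)\big)=G\,V(\theta_0,\theta).\tag{9}$$

Apply Proposition 3 with smoothness $r+1$, with $R=m^4$ and $\sigma=\varkappa^T\lambda$. Its hypothesis holds for large $m$, because **the gap $2^m/5$ exceeds every fixed power of $R$.**

Since $\ell$ is surjective, $\ell^T$ embeds $\mathbb T^{1+d}$ as a subtorus $\mathcal T\subset\mathbb T^N$ with tangent space $E$. Give it the induced flat metric, and write
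$$\phi=x+m^{-2}v,\qquad x\in\mathcal T,\quad v\in E^\perp,\quad|v|\le1 .$$
These coordinates are injective. Indeed, if $v,v'$ give the same point, then for each locking link $m^{-2}D_q\cdot(v-v')$ is a small multiple of $2\pi$, hence zero. By (a), $v=v'$.

The locking terms take values in $E^\perp$, while $\omega,\sigma\in E$. So (5) becomes, with errors in $C^{r+1}$,
$$\dot x=\omega+\varkappa^T\lambda+\pi_EW(x)+O(m^{-2}),\qquad\dot v=-m^4\mathcal Sv+O(m^2).$$
Here $\pi_E$ is orthogonal projection, and $\mathcal S=\sum_{\text{locking}}D_qD_q^T\ge c/m$ on $E^\perp$. Lemma 1 applies with $\beta=cm^3/2$ and $\epsilon=O(1/m)$. It gives an invariant graph over $\mathcal T$, whose normal rate in the full phase space tends to infinity.

Put $\hat\omega=\omega/|\omega|$. By (c), both $\varkappa\hat\omega$ and $\hat\omega\cdot W$ are $O(m^{-1/2})$. The Gram matrix of the basis $\hat\omega,\varkappa^Tf_1,\dots,\varkappa^Tf_d$ of $E$ thus tends to $\operatorname{diag}(1,G)$. Writing $x=\theta_0\omega+\varkappa^T\theta$ and using (9), we obtain
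$$\dot\theta_0=1+o(1),\qquad\dot\theta=V(\theta_0,\theta)+\lambda+o(1).$$
Since $\|\varkappa\|$ is bounded, the errors tend uniformly to zero together with their derivatives in $(\theta,\lambda)$ up to order $r$. Taking $\theta_0$ as the independent variable and applying Gronwall's inequality proves the proposition. No estimate of $\theta_0$-derivatives is needed. ∎

**From tori to arbitrary manifolds.** Let $\mathcal N$ be the mapping torus of $F_0$, with projection $\theta_0:\mathcal N\to\mathbb T$. Use the isotopy $s\mapsto F_0^{-1}F_{s\alpha}$, reparametrized to be stationary near its endpoints. It gives a smooth family of vector fields on $\mathcal N$ with $\dot\theta_0=1$ and return map $F_\alpha$.

By Whitney's theorem, embed $\mathcal N$ in $\mathbb T\times(0,\pi)^{d_0}$ with first coordinate $\theta_0$. Extend the fields to a neighbourhood as $\dot x=Y_\alpha(\theta_0,x)$. Let $\operatorname{pr}_{\theta_0}$ be nearest-point projection onto the fibre of $\mathcal N$ over $\theta_0$. Add a variable $b\in(0,\pi)^p$, put $b_*=(\pi/2,\dots,\pi/2)$, and consider
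$$\dot x=Y_{b-b_*}(\theta_0,x)-L\,(x-\operatorname{pr}_{\theta_0}x),\qquad\dot b=-L(b-b_*)+L\alpha .$$
For large $L$, the manifold $\mathcal N\times\{b_*+\alpha\}$ is $r$-attracting and has return map $F_\alpha$.

This system has the form $\dot\theta=V(\theta_0,\theta)+\lambda$, with $\theta=(x,b)$, $\lambda=(0,L\alpha)$ and $d=d_0+p$. Cut $V$ off, away from the invariant manifolds, so that it has compact support in $\mathbb T\times(0,\pi)^d$. Add $V(-\theta_0,-\theta)$, whose support is disjoint from that of $V$. The result is even, so it is a $C^r$ limit of cosine polynomials.

Apply Proposition 5 to a close approximation, and apply the persistence theorem to the return maps on $\mathbb T^d$. We obtain an $r$-attracting copy of $M$ carrying a family as close as we wish to $(F_\alpha)$. Its suspension is $r$-attracting in the full phase space, because the return times tend to $2\pi$ and the normal rate of the surrounding torus tends to infinity. Thus some family $P_\alpha(d/dt)y=y^2$ $(r,\delta)$-realizes $(F_\alpha)$.

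**All larger dimensions.** Replace $P_\alpha(s)$ by $(1+s/\beta)P_\alpha(s)$. The new equation is equivalent to
$$P_\alpha(d/dt)y=y^2+v,\qquad\dot v=-\beta v-2yy' .$$
On any fixed ball, Lemma 1 gives a locally invariant graph whose normal rate tends to infinity as $\beta\to\infty$. The vector field on it converges in $C^r$ to the old one. So realization persists, and by induction it holds in every sufficiently large degree.

**The unfolding.** Rescaling $y$ makes $P_\alpha$ monic, say $P_\alpha=s^n+\sum_{j<n}a_js^j$. Translating $y$ by $a_0/2$ gives (2), with $\nu_1=-a_0^2/4$ and $\nu_{j+1}=-a_j$ for $j\ge1$. Realization is open, and the rescaled family (1) converges to (2) with all derivatives on compact sets. Both parts of Theorem A follow. ∎

## 7. Proof of Theorem B

When the network is fixed and its frequencies are scaled up, a polynomial of much smaller degree suffices.

**Lemma 6.** *Fix $\mathcal A,c_a,S,\beta$ as in Lemma 2, and let $\Omega_a=T\Omega_a^0$ with the $\Omega^0_a$ fixed and distinct. For large $T$, the conclusion of Lemma 2 holds with $\deg P=4|\mathcal A|$.*

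*Proof.* Let $\pi_a=\prod_{a'\ne a}(\Omega_a^0-\Omega^0_{a'})^4$. Choose $b_a$ with $b_a^3=1/(\pi_ac_a)$, $|\arg b_a|\le\pi/3$ and $b_{-a}=\bar b_a$. Put
$$P(s)=T^{-4(|\mathcal A|-1)}L^{-3}\prod_a(s-i\Omega_a)(s-i\Omega_a+Lb_a)^3 .$$
As $T\to\infty$, the principal parts of $1/P(i\Omega_a+u)$ at $0$ and $-Lb_a$ converge to those of $c_au^{-1}(1+u/(Lb_a))^{-3}$. This function is $c_a/u$ plus the Laplace transform of
$$-c_ae^{-Lb_at}\big(1+Lb_at+(Lb_at)^2/2\big),$$
whose weighted norm is $O(1/L)$. Choose $L$ large, and then $T$ large. ∎

Say that a compact invariant set has *index $j$ at rate $\gamma>0$* if the linearized flow, multiplied by $e^{-\gamma t}$, has an exponential dichotomy over it with $j$-dimensional unstable bundle. We use two standard facts. Dichotomies pass to block-triangular extensions over a compact base, and the indices add. A dichotomy is equivalent to strict cone conditions for some time-$t_0$ map, and is therefore robust.

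**One block.** Apply the embedding construction of §6 to a hyperbolic automorphism of $\mathbb T^2$, and regard time as one more angle. This gives an autonomous cosine polynomial vector field $V(\theta)$ with a hyperbolic attractor whose unstable bundle is one-dimensional.

Build its network as in Proposition 5, for one fixed large $m$. Every $k\in\mathcal K$ now has $k_0=0$. So all detunings vanish, and $U$ commutes with the circle of translations along $\omega$.

Apply the locking argument of Proposition 5 to $\dot\phi=\omega+U(\phi)$. The invariant graph is translation invariant, by its characterization in Lemma 1. The flow on it is a circle extension of a flow $C^1$-close to that of $V$. Hence $U$ has a translation-invariant attracting set of index $1$ at some rate $\gamma>0$.

**Many blocks.** Take the disjoint union of $j$ copies of this network, with frequency vectors $T\pi^i\omega$, $1\le i\le j$. Each expression in (G1) and (G2) is a sum of three nonzero frequencies. If it involves more than one copy, some copy contributes exactly one term. The sum is then nonzero, since $\omega$ is integral and $\pi$ is transcendental. So the union has a gap proportional to $T$.

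The product field $U^{\times j}$ has an attracting set of index $j$ at rate $\gamma$. Choose a trapping region and cone fields for it that are invariant under the compact group $\mathbb T^j$ of translations.

Fix $R$ large, and then take $T$ large. Apply Proposition 3 with $\sigma=0$, using Lemma 6 in place of Lemma 2. The resulting scalar equation has order $4|\mathcal A|=C_0j$, with $C_0$ independent of $j$.

On its attracting torus, the time-$t_0$ map is $C^1$-close, uniformly in $T$, to the time-$t_0$ map of $U^{\times j}$ followed by a translation in $\mathbb T^j$. The trapping and cone conditions therefore persist. The directions normal to the torus contract, so the scalar equation has an attracting set of index $j$.

This property is robust. As at the end of §6, it passes to every order $n\ge C_0j$, and then to a horn in every generic unfolding. Taking $j=\lfloor n/C_0\rfloor$ proves Theorem B. ∎
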